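\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exem}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sL}{\mathscr L}
\newcommand{\bA}{\overline{\mathcal A}}
\newcommand{\FP}{\overline{\mathcal P(R)}}
\newcommand{\Mfl}{\mathcal M_{fl}}
\newcommand{\modR}{\operatorname{mod}(R)}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Maximal acyclic subcomplexes and a derived equivalence}
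\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Derived categories, resolving subcategories, Serre subcategories, finite projective dimension}
\subjclass[2020]{Primary: 13D09; Secondary: 18G80, 13D05}

\begin{abstract}
We give a short proof of the derived equivalence of Sanders and Sane for resolving
subcategories with supports. We divide a complex by a maximal acyclic subcomplex
and resolve the quotient. The argument also determines exactly when the natural
functor is an equivalence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $R$ is a commutative Noetherian ring and modules are finitely generated.
We write $\cP(R)$, $\FP$ and $\Mfl$ for the categories of modules which are
projective, of finite projective dimension, and of finite length, respectively.
The objects of $D^b(\cP(R))$ whose homology has finite length form the category
$D^b_{fl}(\cP(R))$.

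For a Cohen-Macaulay local ring, Roberts and Srinivas \cite[Proposition 2]{RS}
identified the Grothendieck group of $D^b_{fl}(\cP(R))$ with that of $\FP\cap\Mfl$.
Sanders and Sane showed that an equivalence of categories lies behind this.

\begin{thm}[{\cite[Theorem 1.1]{SS}}]\label{intro-cm}
A local ring $R$ is Cohen-Macaulay exactly when
$D^b(\FP\cap\Mfl)\simeq D^b_{fl}(\cP(R))$.
\end{thm}

They deduce the equivalence from their main theorem, which we reprove as
Theorem \ref{main}. The terms are recalled in Section \ref{sec2}.

\begin{thm}[{\cite[Theorem 1.2]{SS}}]\label{intro-main}
Suppose $\cA\subseteq\modR$ is resolving and $\sL\subseteq\modR$ is a Serre subcategory
with property $(*)$. If $\bA$ denotes the modules with a finite $\cA$-resolution, then
\[
D^b(\bA\cap\sL)\simeq D^b_{\sL}(\cA).
\]
\end{thm}

The proof in \cite{SS} maps a Koszul complex into a given complex, following Foxby
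and Halvorsen \cite{FH}, and then makes this construction compatible with a given
morphism. Fullness and essential surjectivity are proved together by induction on
the width of the homology, and faithfulness is deduced afterwards. Mandal \cite{M1}
proved a version for quasi-projective schemes. The recent generalizations
\cite{GS1,GS2} replace the Koszul complexes by Tate resolutions and, more abstractly,
by ``strong reducers''. They keep the strategy of reducing the width.

Our proof needs no reducers and no induction on width. Given a bounded complex $X$
over $\bA$ with homology in $\sL$, we construct quasi-isomorphisms
\[
X\longrightarrow X/U\longleftarrow E .
\]
Here $U$ is any maximal acyclic subcomplex of $X$. Maximality forces the
\emph{terms} of $X/U$ into $\sL$. Since $\sL$ is abelian, we can resolve $X/U$ within
$\sL$ by modules in $\bA\cap\sL$, stopping at the top degree. The one remaining term
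lies in $\bA$ by a two-out-of-three argument. The same two constructions give full
faithfulness. Property $(*)$ serves only to supply surjections, and we obtain the
following sharper statement (Theorem \ref{cover-main} and Proposition \ref{converse}).

\begin{thm}\label{intro-iff}
Let $\cA$ be resolving and let $\sL$ be any Serre subcategory of $\modR$. The natural
functor $D^b(\bA\cap\sL)\to D^b_{\sL}(\bA)\simeq D^b_{\sL}(\cA)$ is an equivalence if
and only if every module in $\sL$ is a quotient of a module in $\bA\cap\sL$.
\end{thm}

The ingredients are classical, although we prove them all. The comparison of
$D^b(\sL)$ with $D^b(\modR)$ is usually derived from the Artin-Rees lemma
\cite[1.15]{K2}. Our argument for it is analogous to the familiar fact that the
cycles are essential in a minimal complex of injectives (see \cite[Appendix B]{Kr}).
The resolution step is the standard one; compare \cite[I.4.6]{H} and \cite[\S12]{K1}.
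The plan of passing through complexes whose terms have the prescribed support should
be credited to \cite[Exercise 5.7]{TT} and \cite{HM}, which treat perfect complexes
supported on a regular closed immersion. Resolutions by supported modules also appear
in \cite{M2,GS2}, where they are used to bound the homological dimension of the terms.
Our contribution is to show that these elementary steps prove all of
Theorem \ref{intro-main}. We are not aware of an earlier statement of
Theorem \ref{intro-iff}.

Section \ref{sec2} fixes the terminology and records three small lemmas. The two
constructions occupy Section \ref{sec3}, and Section \ref{sec4} combines them to prove
Theorems \ref{intro-main} and \ref{intro-cm}. Section \ref{sec5}, which is not needed
for those proofs, contains the converse in Theorem \ref{intro-iff} and some examples.

\section{Preliminaries}\label{sec2}

All subcategories of $\modR$ are full, contain $0$ and are closed under isomorphism.

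\subsection*{Resolving and Serre subcategories}

\begin{defin}
A subcategory of $\modR$ is
\begin{enumerate}
\item \emph{admissible} if it is closed under extensions and kernels of surjections;
\item \emph{resolving} if it is admissible, contains $R$ and is closed under direct summands;
\item \emph{Serre} if it is closed under submodules, quotients and extensions.
\end{enumerate}
For a resolving subcategory $\cA$, we let $\bA$ consist of the modules $M$ that admit
an exact sequence $0\to A_n\to\cdots\to A_0\to M\to0$ with all $A_i\in\cA$.
\end{defin}

Serre subcategories are admissible. We say that $\cC$ \emph{covers} $\cB$ if
$\cC\subseteq\cB$ and every module in $\cB$ is a quotient of one in $\cC$. For
instance, any admissible subcategory containing $R$ covers $\modR$.

\begin{defin}[\cite{SS}]
A Serre subcategory $\sL$ has \emph{property $(*)$} if each ideal $I$ with
$R/I\in\sL$ contains a regular sequence $a_1,\dots,a_c$ (possibly empty) with
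$R/(a_1,\dots,a_c)\in\sL$.
\end{defin}

A submodule $Z\subseteq M$ is \emph{essential} if the only submodule $S\subseteq M$
with $S\cap Z=0$ is $S=0$.

\begin{lemma}\label{serre}
Let $\sL$ be a Serre subcategory, $Z\in\sL$ and $I=\Ann Z$.
\begin{enumerate}
\item $R/I$ lies in $\sL$, and so does every module killed by a power of $I$.
\item If $Z$ is an essential submodule of $M$, then $M\in\sL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A list of $r$ generators of $Z$ embeds $R/I$ in $Z^r$. If a power of $I$ kills
$M$, the filtration $\{I^jM\}$ is finite and its factors are quotients of finite sums
of copies of $R/I$.

(2) Let $a\in I$. As in Fitting's lemma, choose $t$ such that $a^t$ and $a^{t+1}$ have
the same kernel on $M$. If $a^tx\in Z$, then $a^{t+1}x=0$ and hence $a^tx=0$. So
$a^tM\cap Z=0$, which gives $a^tM=0$. Since $I$ is finitely generated, a power of $I$
kills $M$, and (1) applies.
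\end{proof}

\subsection*{Chain complexes and derived categories}

Differentials $\partial$ lower degree, $Z_n(X)$ is the module of $n$-cycles of $X$,
and $M[n]$ is the module $M$ placed in degree $n$. A complex is \emph{acyclic} if its
homology is zero. We write $\Ch^b(\cC)$ for the bounded complexes with terms in $\cC$.

\begin{lemma}\label{cycles}
Let $\cC$ be admissible and $X$ a bounded complex. If $X_i\in\cC$ for $i\le n$ and
$H_i(X)=0$ for $i<n$, then $Z_n(X)\in\cC$.
\end{lemma}

\begin{proof}
We have $Z_i(X)=0$ for $i\ll0$, and $0\to Z_i(X)\to X_i\to Z_{i-1}(X)\to0$ is exact
for $i\le n$. Use induction on $i$.
\end{proof}

In particular, an acyclic complex in $\Ch^b(\cC)$ has all its cycles in $\cC$. The
derived category $D^b(\cC)$ of the exact category $\cC$ is therefore the localization
of the homotopy category of $\Ch^b(\cC)$ at the ordinary quasi-isomorphisms. For a
Serre subcategory $\sL$, the complexes with homology in $\sL$ form a full triangulated
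subcategory $D^b_{\sL}(\cC)$.

The next lemma is the usual criterion from the calculus of fractions \cite[I.3.3]{H}.

\begin{lemma}\label{fractions}
Let $\cC\subseteq\cB$ be admissible. The functor $D^b(\cC)\to D^b(\cB)$ is fully
faithful if either of the following holds for all $C\in\Ch^b(\cC)$ and $Y\in\Ch^b(\cB)$.
\begin{enumerate}
\item[(a)] If there is a quasi-isomorphism $Y\to C$, then there is a quasi-isomorphism
$C'\to Y$ with $C'\in\Ch^b(\cC)$.
\item[(b)] If there is a quasi-isomorphism $C\to Y$, then there is a quasi-isomorphism
$Y\to C'$ with $C'\in\Ch^b(\cC)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a), and let $C,D\in\Ch^b(\cC)$. A morphism $C\to D$ in $D^b(\cB)$ is a
fraction $fs^{-1}$, where $s\colon Y\to C$ is a quasi-isomorphism and
$f\colon Y\to D$. With $t\colon C'\to Y$ as in (a), it equals $(ft)(st)^{-1}$, which
comes from $D^b(\cC)$.

Now suppose that $Y\in\Ch^b(\cC)$ and that $fs^{-1}$ vanishes in $D^b(\cB)$. Then $fu$
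is null-homotopic for some quasi-isomorphism $u\colon Y'\to Y$ in $\Ch^b(\cB)$. By (a)
we may precompose $u$ so that $Y'\in\Ch^b(\cC)$. Hence $fs^{-1}$ vanishes in
$D^b(\cC)$. For (b), reverse the arrows.
\end{proof}

\section{The Quotient and Pull-back Constructions}\label{sec3}

The first construction turns a condition on homology into a condition on terms.

\begin{thm}\label{quotient}
Let $\sL$ be a Serre subcategory and $X\in\Ch^b(\modR)$ a complex with homology in
$\sL$. Then $X$ has a maximal acyclic subcomplex $U$. For any such $U$, the map
$X\to X/U$ is a quasi-isomorphism and $X/U\in\Ch^b(\sL)$.
\end{thm}

\begin{proof}
A maximal $U$ exists because $\bigoplus_iX_i$ is a Noetherian module. Put $Y=X/U$.
As $U$ is acyclic, $X\to Y$ is a quasi-isomorphism. Moreover, $Y$ has no nonzero
acyclic subcomplex, since its preimage would be acyclic and strictly larger than $U$.

We show that $Y_n\in\sL$ by descending induction, starting from $Y_n=0$ for $n\gg0$.
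If $Y_{n+1}\in\sL$, the exact sequence $Y_{n+1}\to Z_n(Y)\to H_n(Y)\to0$ gives
$Z_n(Y)\in\sL$. Let $S\subseteq Y_n$ be a submodule with $S\cap Z_n(Y)=0$. Then
\[
0\longrightarrow S\xrightarrow{\ \partial\ }\partial S\longrightarrow0
\]
is an acyclic subcomplex of $Y$, so $S=0$. Thus $Z_n(Y)$ is essential in $Y_n$, and
$Y_n\in\sL$ by Lemma \ref{serre}(2).
\end{proof}

\begin{cor}\label{ff-serre}
For every Serre subcategory $\sL$, the functor $D^b(\sL)\to D^b(\modR)$ is fully faithful.
\end{cor}

\begin{proof}
A complex quasi-isomorphic to one in $\Ch^b(\sL)$ has homology in $\sL$. So
Theorem \ref{quotient} verifies condition (b) of Lemma \ref{fractions}.
\end{proof}

The second construction improves every term except the top one.

\begin{thm}\label{pullback}
Let $\cC$ cover a Serre subcategory $\cB$, and let $Y\in\Ch^b(\cB)$ be concentrated in
degrees $m,\dots,N$. There is a quasi-isomorphism $E\to Y$ such that $E\in\Ch^b(\cB)$
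is concentrated in the same degrees and $E_i\in\cC$ for $i<N$.
\end{thm}

\begin{proof}
Fix $n$ with $m\le n<N$, and choose a surjection $\pi\colon C\to Y_n$ with $C\in\cC$.
The pull-back
\[
P=\{(y,c)\in Y_{n+1}\oplus C\mid \partial y=\pi c\}
\]
lies in $\cB$. Replace $Y_{n+1}$ and $Y_n$ by $P$ and $C$ to get the complex
\[
\cdots\longrightarrow Y_{n+2}\xrightarrow{(\partial,0)}P
\xrightarrow{(y,c)\mapsto c}C\xrightarrow{\ \partial\pi\ }Y_{n-1}\longrightarrow\cdots .
\]
It maps onto $Y$, by $(y,c)\mapsto y$ on $P$, by $\pi$ on $C$, and by the identity
elsewhere. The kernel is the acyclic complex $\ker\pi\xrightarrow{\ =\ }\ker\pi$, so
this map is a quasi-isomorphism. The replacement puts the term of degree $n$ in $\cC$
and leaves the lower terms unchanged. Perform it successively for $n=m,\dots,N-1$.
\end{proof}

\begin{cor}\label{ff-cover}
If an admissible subcategory $\cC$ covers a Serre subcategory $\cB$, then
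$D^b(\cC)\to D^b(\cB)$ is fully faithful.
\end{cor}

\begin{proof}
We verify condition (a) of Lemma \ref{fractions}. Let $Y\to C$ be a quasi-isomorphism
with $Y\in\Ch^b(\cB)$ and $C\in\Ch^b(\cC)$. Choose $N$ so that both complexes vanish
above degree $N$, and take $E\to Y$ from Theorem \ref{pullback}. The cone $W$ of the
composite $E\to C$ is acyclic, with $W_i=C_i\oplus E_{i-1}$. So $W_i\in\cC$ for
$i\le N$, while $W_{N+1}=E_N$ and $W_{N+2}=0$. Hence $E_N\cong Z_N(W)$, which lies in
$\cC$ by Lemma \ref{cycles}. Thus $E\in\Ch^b(\cC)$.
\end{proof}

\section{The Equivalence of Derived Categories}\label{sec4}

Fix a resolving subcategory $\cA$ and a Serre subcategory $\sL$ of $\modR$. By
Corollary \ref{ff-cover}, the functor $D^b(\cA)\to D^b(\modR)$ is fully faithful. Its
essential image is therefore a triangulated subcategory, which we call $\cD$.

\begin{lemma}\label{image}
A module lies in $\cD$ if and only if it lies in $\bA$. Consequently, $\bA$ is
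admissible and every complex in $\Ch^b(\bA)$ lies in $\cD$.
\end{lemma}

\begin{proof}
A module in $\bA$ is quasi-isomorphic to its finite $\cA$-resolution. Conversely,
suppose a module $M$ is isomorphic in $D^b(\modR)$ to some $X\in\Ch^b(\cA)$. The only
homology of $X$ is $H_0(X)\cong M$. So $Z_0(X)\in\cA$ by Lemma \ref{cycles}, and
\[
\cdots\longrightarrow X_2\longrightarrow X_1\longrightarrow Z_0(X)\longrightarrow M\longrightarrow0
\]
is a finite $\cA$-resolution.

A short exact sequence gives an exact triangle, so if two of its modules lie in $\bA$,
then so does the third. Finally, a bounded complex is built from shifts of its terms
by finitely many cones.
\end{proof}

\begin{thm}\label{cover-main}
If $\bA\cap\sL$ covers $\sL$, then the inclusions of chain complexes induce equivalences
\[
D^b(\bA\cap\sL)\xrightarrow{\ \iota\ }D^b_{\sL}(\bA)\xleftarrow{\ \iota'\ }D^b_{\sL}(\cA).
\]
The functor $\iota'$ is an equivalence even without this hypothesis.
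\end{thm}

\begin{proof}
By Corollary \ref{ff-cover} and Lemma \ref{image}, both $D^b(\cA)$ and $D^b(\bA)$ embed
fully faithfully in $D^b(\modR)$, with the same essential image $\cD$. Restricting to
complexes with homology in $\sL$ shows that $\iota'$ is an equivalence.

The category $\cE=\bA\cap\sL$ is admissible and covers $\sL$. By Corollaries
\ref{ff-cover} and \ref{ff-serre}, both functors
\[
D^b(\cE)\longrightarrow D^b(\sL)\longrightarrow D^b(\modR)
\]
are fully faithful. Their composite is $\iota$ followed by the embedding of
$D^b_{\sL}(\bA)$, so $\iota$ is fully faithful.

Now let $X\in D^b_{\sL}(\bA)$ vanish above degree $N$. Theorems \ref{quotient} and
\ref{pullback} give quasi-isomorphisms $X\to X/U\leftarrow E$, where $E\in\Ch^b(\sL)$
vanishes above degree $N$ and $E_i\in\cE$ for $i<N$. The terms of degree less than $N$
form a subcomplex $E_{<N}$, and we have an exact sequence
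\[
0\longrightarrow E_{<N}\longrightarrow E\longrightarrow E_N[N]\longrightarrow0 .
\]
By Lemma \ref{image}, both $E_{<N}$ and $E\cong X$ lie in $\cD$. Hence so does
$E_N[N]$, and the same lemma gives $E_N\in\bA$. Thus $E\in\Ch^b(\cE)$. The complexes
$E$ and $X$ are isomorphic in $D^b(\modR)$, hence also in $D^b_{\sL}(\bA)$. So $\iota$
is essentially surjective.
\end{proof}

The theorem of Sanders and Sane follows at once.

\begin{thm}\label{main}
If $\sL$ has property $(*)$, then $\iota$ and $\iota'$ are equivalences. In particular,
$D^b(\bA\cap\sL)\simeq D^b_{\sL}(\cA)$.
\end{thm}

\begin{proof}
Let $0\neq M\in\sL$. By Lemma \ref{serre}(1) and property $(*)$, $\Ann M$ contains an
ideal $J$ generated by a regular sequence such that $R/J\in\sL$. The Koszul complex is
a finite free resolution of $R/J$, so $R/J\in\bA\cap\sL$. Since $M$ is a quotient of
some $(R/J)^r$, Theorem \ref{cover-main} applies.
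\end{proof}

\begin{rem}
A thick subcategory $\cT$ of $\modR$, in the sense of \cite{SS}, is a resolving
subcategory closed under cokernels of injections. It satisfies $\overline{\cT}=\cT$,
so Theorem \ref{main} includes the equivalence $D^b(\cT\cap\sL)\simeq D^b_{\sL}(\cT)$.
Also, $\iota$ and $\iota'$ are the same functors as in \cite{SS}, so the applications
to $K$-theory and Witt groups made there are unaffected by the change of proof.
\end{rem}

\begin{proof}[Proof of Theorem \ref{intro-cm}]
Suppose $(R,\mathfrak m)$ is Cohen-Macaulay. An ideal of finite colength contains a
system of parameters, and this is a regular sequence. So $\Mfl$ has property $(*)$,
and Theorem \ref{main} applies with $\cA=\cP(R)$.

For the converse, we use the same consequence of the intersection theorem as \cite{SS}:
a local ring with a nonzero module of finite length and finite projective dimension is
Cohen-Macaulay \cite{PS,R}. If $R$ is not Cohen-Macaulay, then $D^b(\FP\cap\Mfl)=0$.
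But the Koszul complex on generators of $\mathfrak m$ is a nonzero object of
$D^b_{fl}(\cP(R))$.
\end{proof}

\section{Examples and a Question of Sanders and Sane}\label{sec5}

In \cite[Question 1]{SS} and the discussion following it, Sanders and Sane ask how far
the equivalence extends beyond property $(*)$. The next result shows that the
hypothesis of Theorem \ref{cover-main} is necessary, and completes the proof of
Theorem \ref{intro-iff}.

\begin{propn}\label{converse}
If $\iota\colon D^b(\bA\cap\sL)\to D^b_{\sL}(\bA)$ is essentially surjective, then
$\bA\cap\sL$ covers $\sL$.
\end{propn}

\begin{proof}
Let $M\in\sL$, and let $K$ be the Koszul complex on generators of $I=\Ann M$. Its
homology is killed by $I$, so $K\in D^b_{\sL}(\bA)$ by Lemma \ref{serre}(1). Choose
$E\in\Ch^b(\bA\cap\sL)$ with $\iota(E)\cong K$. Since $H_i(E)=0$ for $i<0$,
Lemma \ref{cycles} gives $Z_0(E)\in\bA\cap\sL$. This module surjects onto
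$H_0(E)\cong R/I$, so a finite sum of copies of it surjects onto $M$.
\end{proof}

\begin{exem}
Let $\sL$ consist of the modules killed by a power of an ideal $I$. Suppose that
$\{J_n\}$ is a filtration by ideals which defines the $I$-adic topology, and that
$R/J_n\in\bA$ for all $n$. Each $R/J_n$ lies in $\sL$, and each module in $\sL$ is a
quotient of some $(R/J_n)^r$. So Theorem \ref{cover-main} recovers
\cite[Theorem 1.1(3)]{GS1}, without the use of Tate resolutions.
\end{exem}

\begin{exem}
Let $R=k[[x,y]]/(xy)$ for a field $k$, let $\cA=\cP(R)$, and let $\sL$ consist of the
modules killed by a power of $x$ (compare \cite[Section 2]{GS1}). The localizations of
$R$ at the primes $(x)$ and $(y)$ are fields. For $M\in\bA\cap\sL$, the vector spaces
$M_{(x)}$ and $M_{(y)}$ have the same dimension, namely the alternating sum of the
ranks in a finite free resolution. Since $M_{(y)}=0$, we get $M_{(x)}=0$. So $R/(x)$
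is not a quotient of $M$. Thus $\iota$ is not an equivalence, although $R$ is
Cohen-Macaulay.
\end{exem}

\begin{rem}
The proof of Theorem \ref{cover-main} uses only three facts about the setting:
objects are Noetherian, $\cA$ is admissible and covers the ambient category, and $\sL$
is closed under essential extensions (Lemma \ref{serre}(2)). The theorem therefore
holds, with the same proof, in any abelian category where these facts hold.
\end{rem}

\end{document}
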